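\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{hyp}[thm]{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\ka}{\kappa}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Scal}{\operatorname{Scal}}
\newcommand{\Dn}{\mathcal{D}_n}
\newcommand{\Lx}{\mathcal{L}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\av}[2]{\left\langle #1\right\rangle_{#2}}

\begin{document}

\title[Divided differences and scalar curvature]{Divided differences and scalar curvature of the Wigner--Yanase--Dyson metrics}
\author{Claude}
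\date{Autonomous unpublished manuscript}


\begin{abstract}
The scalar curvature of every monotone Wigner--Yanase--Dyson metric on the density matrices is shown to increase under mixing. This confirms a conjecture of Gibilisco and Isola and extends it to the whole family.
\end{abstract}

\maketitle

\section{Introduction}

The manifold $\Dn$ of positive definite complex $n\times n$ matrices of trace one, $n\geq2$, carries many Riemannian metrics that contract under quantum channels. These are the monotone metrics, classified in \cite{Petz96}. We study the curvature of the Wigner--Yanase--Dyson metrics
\begin{equation}\label{f:metric}
g^\al_\rho(X,X)=\frac{1}{\al(1-\al)}\,
\tr\left[\frac{d}{d\varepsilon}\bigg|_{\varepsilon=0}(\rho+\varepsilon X)^\al\;
\frac{d}{d\varepsilon}\bigg|_{\varepsilon=0}(\rho+\varepsilon X)^{1-\al}\right].
\end{equation}
The metric $g^\al=g^{1-\al}$ is monotone precisely when $-1\leq\al\leq2$ \cite{Hasegawa,HP}. The value $\al=\frac12$ gives the Wigner--Yanase metric, $\al=-1$ gives the largest monotone metric, and the limit $\al\to0$ is the Kubo--Mori metric.

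Let $\Scal_\al(\rho)$ denote the scalar curvature of $(\Dn,g^\al)$ at $\rho$. We write $\rho\prec\sigma$, and call $\rho$ more mixed than $\sigma$, if for each $k$ the sum of the $k$ largest eigenvalues of $\rho$ does not exceed that of $\sigma$. The property in question is
\begin{equation}\label{f:mono}
\rho\prec\sigma\quad\Longrightarrow\quad\Scal_\al(\rho)\geq\Scal_\al(\sigma).
\end{equation}

Petz \cite{Petz94} proposed \eqref{f:mono} for the Kubo--Mori metric and verified it for $n=2$. Dittmann \cite{Dittmann} expressed the scalar curvature of any monotone metric as a sum over triples of eigenvalues, and reduced Petz's question to concavity of a function of three variables. Andai \cite{Andai2} proved monotonicity of several groups of terms in that sum. The property is not a consequence of monotonicity of the metric: it fails for some monotone metrics on $\mathcal{D}_2$ \cite{Andai1}, and the curvature of the Bures metric is monotone in neither direction \cite[Section 7]{GI}.

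Gibilisco and Isola \cite[Section 8]{GI} conjectured that there is $\varepsilon>0$ such that \eqref{f:mono} holds whenever $1<p<1+\varepsilon$, where $p=1/\al$. They gave numerical evidence for $n=2$ and observed that their conjecture is stronger than that of Petz. At $\al=\frac12$ the property is trivial, because the curvature is constant \cite{GI03}. (The paper \cite{GI} also contains conjectures on pull-back metrics, called $\al$-geometries. Those are different metrics, and we do not consider them.)

We prove \eqref{f:mono} for all $n$ and \emph{all} monotone metrics of the family \eqref{f:metric}, with strict monotonicity when $\al\notin\{0,\frac12,1\}$ (see Theorem \ref{thm:main} and Remark \ref{rem:limit}). Thus the conjecture holds with $\varepsilon=\infty$, and its conclusion persists for $\frac12\leq p<1$ and $p\leq-1$.

The method is taken from Skripka's work on spectral shift functions \cite{Skripka}. There, cyclicity of the trace lowers the order of the divided difference representing an operator derivative, and a sign is then read off from a positive integral representation of that divided difference \cite[Theorem 3.12 and Corollary 3.13]{Skripka}. The metric $g^\al$ is the Hessian of a trace functional, so its curvature is quadratic in a third derivative of a trace. Lowering the order and averaging over cyclic permutations, we reduce the curvature to four second order divided differences of power functions (see Theorem \ref{thm:formula}). Their integral representations show that the resulting kernel is convex in each variable separately (see Theorem \ref{thm:convex}). The idea of working with the symmetrized kernel is Dittmann's, but we do not need the joint convexity that his reduction asks for.

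\section{Divided differences and power means}\label{sec:dd}

This section contains the scalar facts on which the proof rests. Since $g^\al=g^{1-\al}$, we may work under the following assumption, which is in force throughout Sections \ref{sec:dd} and \ref{sec:kernel}.

\begin{hyp}\label{hyp}
Let $-1\leq\al<\frac12$ and $\al\neq0$. Put $\be=1-\al$, $\ga=1-2\al$, $\ka=1-3\al$, $\theta(\la)=\la^\al/\al$ and $\eta(\la)=\la^\be/\be$.
\end{hyp}

\begin{defi}
Let $r\neq0$ and let $\phi$ be smooth on $(0,\infty)$. By $[x,y]_r\phi$ and $[x,y,z]_r\phi$ we denote the divided differences of $\phi$, regarded as a function of the variable $\la^r/r$, at the knots corresponding to $\la=x,y,z$. We set
\begin{gather*}
m(x,y)=[x,y]_\al\eta,\qquad A(x,y,z)=[x,y,z]_\al\eta,\qquad B(x,y,z)=-[x,y,z]_\be\theta,\\
P(x,y,z)=[x,y,z]_\al\la^{-\ga},\qquad Q(x,y,z)=[x,y,z]_\be\la^{\ga},\qquad G=P+Q-\tfrac12AB.
\end{gather*}
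\end{defi}

All these functions are smooth, symmetric and homogeneous; $m$ has degree $\ga$ and $G$ has degree $-1$. We write $\av{\phi}{r}$ for the mean of $\phi(\zeta)$ over the interval between $y$ and $z$ with respect to $\zeta^{r-1}d\zeta$, interpreted as $\phi(y)$ if $y=z$. For $0\leq t\leq1$, let
\[M_r=\big(tx^r+(1-t)y^r\big)^{1/r},\qquad w_r=tx^r/M_r^r.\]

\begin{prop}\label{prop:int}
The following representations hold.
\begin{gather}
\label{f:av}[x,y,z]_r\phi=\av{[x,\zeta,\zeta]_r\phi}{r},\qquad m(x,y)=\int_0^1M_\al^\ga\,dt,\\
\label{f:A}A(x,y,y)=\ga\int_0^1(1-t)M_\al^\ka\,dt,\\
\label{f:PQ}P(x,y,y)=\ga\be\int_0^1\frac{1-t}{M_\al}\,dt,\qquad Q(x,y,y)=-\ga\al\int_0^1\frac{1-t}{M_\be}\,dt,\\
\label{f:BQ}B(x,y,z)=c\int_0^\infty\frac{\tau^{\al/\be}}{\Pi(\tau)}\,d\tau,\qquad
Q(x,y,z)=-\al c\int_0^\infty\frac{\tau^{1-\al/\be}}{\Pi(\tau)}\,d\tau.
\end{gather}
Here $\Pi(\tau)=(x^\be+\tau)(y^\be+\tau)(z^\be+\tau)$ and $c=\be^2\sin(\pi\al/\be)/(\pi\al)>0$.
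\end{prop}

\begin{proof}
The first formula follows by integrating $\partial_\zeta[x,\zeta]_r\phi=\zeta^{r-1}[x,\zeta,\zeta]_r\phi$. The next four are Taylor's formula with integral remainder. For \eqref{f:BQ}, recall that for $-1<\nu<2$ the second divided difference of $\xi^\nu$ equals $-\frac{\sin\pi\nu}{\pi}\int_0^\infty\tau^\nu\prod_{i=1}^3(\xi_i+\tau)^{-1}d\tau$.
\end{proof}

Let $\Lx=x^2\partial_x^2$. On functions of $s=\log(y/x)$ this operator acts as $\partial_s^2+\partial_s$. We have
\begin{gather}
\label{f:dy}y\partial_yM_r=(1-w_r)M_r,\qquad y\partial_yw_r=-rw_r(1-w_r),\\
\label{f:LM}\Lx M_r^b=b\,w_r\big((b-r)w_r-(1-r)\big)M_r^b.
\end{gather}
When $x=1$, the substitution $w=w_\al$ is described by
\begin{equation}\label{f:sub}
M_\al=\frac yV,\qquad 1-t=\frac{1-w}{V^{\al}},\qquad dt=\frac{y^\al\,dw}{V^{2\al}},\qquad V=(wy^\al+1-w)^{1/\al}.
\end{equation}

\begin{lemma}\label{lem:cheb}
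If $\phi_2$ is nonincreasing, then $\av{\phi_2}{\be}\leq\av{\phi_2}{\al}$. If $\zeta^{-\ga}\phi_1(\zeta)$ is nonincreasing as well, then $\av{\phi_1}{\al}\av{\phi_2}{\be}\leq\av{\phi_1\phi_2}{\al}$.
\end{lemma}

\begin{proof}
For every $\phi$ we have $\av{\phi}{\al}=\av{\zeta^\ga}{\al}\av{\zeta^{-\ga}\phi}{\be}$. Both claims now follow from Chebyshev's integral inequality.
\end{proof}

When two knots coincide, the divided differences can be expressed through the function
\[f(s)=\frac1\ga\,\frac{d}{ds}\log m(1,e^s),\qquad \bar f=1-f.\]
We denote the logistic function by $\ell(s)=1/(1+e^{-s})$.

\begin{lemma}\label{lem:f}
\begin{enumerate}
\item We have $0<f<1$, $f(-s)=\bar f(s)$, $0<f'\leq\frac1{12}$ and $f'<f\bar f$.
\item If $\al>0$, then $f''\leq0$ for $s\geq0$, while for $s\leq0$
\[0\leq f''\leq\tfrac1{40},\qquad f'\geq\tfrac13f^2,\qquad |s|f<1.\]
Moreover, $e^s\geq24f^5$ for $-5\leq s\leq0$.
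\item If $0<\al\leq\frac13$ and $s\leq0$, then $\al+\ga f-f'/f\leq\frac23f$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\psi(t)=\frac{d}{dt}\frac{t}{1-e^{-t}}$. Then
\begin{equation}\label{f:psi}
\ga f(s)=\frac{\be}{1-e^{-\be s}}-\frac{\al}{1-e^{-\al s}}=\int_\al^\be\psi(rs)\,dr.
\end{equation}
Direct integration gives $\psi=\ell*\ell'$. Hence $0<\psi<1$, $\psi(t)+\psi(-t)=1$, and $\psi'=\ell'*\ell'$ is positive, even and unimodal. Since $\|\ell'\|_2^2=\frac16$ and $\|\ell''\|_2^2=\frac1{30}$, we have $\psi'\leq\frac16$ and $|\psi''|<\frac3{40}$. Jensen's inequality and $\ell'=\ell(1-\ell)$ give $\psi'\leq\psi(1-\psi)$.

(1) The first two claims follow from \eqref{f:psi}. The third follows from $\ga f'=\int_{|\al|}^\be r\psi'(rs)\,dr$ and $\be^2-\al^2=\ga$. If $\al>0$, Jensen's inequality yields $f'\leq\be f\bar f<f\bar f$. If $\al=-a<0$, put $b=\int_a^{1+a}\psi(rs)\,dr$. Then $\ga f=a+b$, so $\ga^2f\bar f=a\be+b(1-b)$, whereas $\ga^2f'\leq\ga\be\,b(1-b)$. It remains to note that $(\ga\be-1)/4=a(3+2a)/4<a\be$.

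(2), (3) The interval $[\al,\be]\subset[0,1]$ is centered at $\frac12$, so the mean of $r^2$ over it is at most $\frac13$. This gives the claims about $f''$. For $s\leq0$ the function $r\mapsto\psi(rs)$ is convex, whence
\[f(s)\leq f_0(|s|),\qquad f_0(b):=\int_0^1\psi(-rb)\,dr=\frac1b-\frac1{e^b-1}.\]
In particular, $|s|f<1$. The values of $f_0(j)e^{j/5}$ for $j=0,\dots,5$, rounded up, are
\[0.500,\quad0.511,\quad0.513,\quad0.512,\quad0.515,\quad0.526.\]
The function $f_0$ is convex. By Hoeffding's lemma, a chord of $e^{-b/5}$ over a unit interval exceeds this function by a factor of at most $e^{1/200}$. So $f_0(b)^5e^b\leq0.526^5e^{1/40}<\frac1{24}$ on $[0,5]$.

Now let $x=1$ and $y=e^s\leq1$. Regard $\omega=1-w_\al$ as a random variable under the probability measure proportional to $M_\al^\ga\,dt$. By \eqref{f:av} and \eqref{f:dy},
\[f=\E\omega,\qquad f'=\ga(\E\omega^2-f^2)+\al(f-\E\omega^2).\]
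By \eqref{f:sub}, the density of $\omega$ is proportional to $1/V$, which is nonincreasing in $\omega$. The law of $\omega$ is therefore a mixture of uniform laws on intervals $[0,b]\subseteq[0,1]$, and so $\frac43f^2\leq\E\omega^2\leq\frac23f$. Since $f\leq\frac12$, we obtain $f'\geq\frac13f(\ga f+\al)\geq\frac13f^2$. Finally, if $\ka\geq0$, then
\[f(\al+\ga f)-f'=2\ga f^2-\ka\,\E\omega^2\leq\big(2\ga-\tfrac43\ka\big)f^2=\tfrac23f^2.\qedhere\]
\end{proof}

The next lemma shows what cancels in a cyclic sum.

\begin{lemma}\label{lem:cyc}
Let $\la_1,\la_2,\la_3>0$, $m_{ij}=m(\la_i,\la_j)$ and $u_{ij}=\ga f(\log\la_i-\log\la_j)$. Then, at the point $(\la_1,\la_2,\la_3)$,
\begin{equation}\label{f:cyc}
A=m_{12}m_{23}m_{31}B,\qquad
\frac{u_{12}u_{13}}{\la_1}+\frac{u_{23}u_{21}}{\la_2}+\frac{u_{31}u_{32}}{\la_3}=P+Q+AB.
\end{equation}
In particular, at the point $(x,y,y)$, with $f=f(\log(y/x))$,
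\begin{equation}\label{f:diag}
B=\frac{\ga f}{y^\be m(x,y)},\qquad AB=\frac{\ga^2f^2}{y},\qquad P+Q=\ga^2\Big(\frac{\bar f^2}{x}+\frac{f\bar f}{y}\Big).
\end{equation}
\end{lemma}

\begin{proof}
By continuity we may take the $\la_i$ distinct. Put $\theta_{ij}=\theta(\la_i)-\theta(\la_j)$, and define $\eta_{ij}$ likewise. Then $A=(m_{12}-m_{13})/\theta_{23}$ and $B=(m_{13}^{-1}-m_{12}^{-1})/\eta_{23}$, which gives the first identity. Next, $u_{ij}=\la_i\partial_{\la_i}\log m_{ij}=\la_i^\be/\eta_{ij}-\la_i^\al/\theta_{ij}$, so
\[\frac{u_{ij}u_{ik}}{\la_i}=\frac{\la_i^{-\ga}}{\theta_{ij}\theta_{ik}}+\frac{\la_i^\ga}{\eta_{ij}\eta_{ik}}
-\frac1{\eta_{ij}\theta_{ik}}-\frac1{\theta_{ij}\eta_{ik}}.\]
The cyclic sums of the first two terms are $P$ and $Q$. With $p=\theta_{21}/\theta_{31}$ and $q=\eta_{21}/\eta_{31}$, the cyclic sum of the last two terms, multiplied by $\theta_{23}\eta_{23}$, is
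\begin{align*}
&-(p-1)\Big(1-\frac1q\Big)-\Big(1-\frac1p\Big)(q-1)+\Big(p+\frac1p-2\Big)+\Big(q+\frac1q-2\Big)\\
&\qquad=\frac pq+\frac qp-2=\frac{(m_{12}-m_{13})^2}{m_{12}m_{13}}=\theta_{23}\eta_{23}AB.
\end{align*}
This proves \eqref{f:cyc}. To obtain \eqref{f:diag}, use $A(x,y,y)=y^{-\al}\ga f\,m(x,y)$, $m(y,y)=y^\ga$ and $f(0)=\frac12$.
\end{proof}

\section{The curvature kernel}\label{sec:kernel}

In this section we show that $G$ is the kernel of the scalar curvature and that it is separately convex.

\subsection{Reduction of the curvature to divided differences}

We use three known results. The first is stated for matrices; the function in it may be modified away from the spectrum.

\begin{prop}\label{prop:S}$($See \cite[Theorem 3.12]{Skripka}.$)$
Let $\Theta=\operatorname{diag}(\theta_1,\dots,\theta_n)$ and $X$ be Hermitian, let $\Phi$ be smooth near the spectrum of $\Theta$, and let $p\geq2$. Then
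\[\frac{d^p}{d\varepsilon^p}\bigg|_{\varepsilon=0}\tr\Phi(\Theta+\varepsilon X)
=(p-1)!\sum_{i_1,\dots,i_p}\Delta^{(p-1)}_{\theta_{i_1},\dots,\theta_{i_p}}(\Phi')\,X_{i_1i_2}X_{i_2i_3}\cdots X_{i_pi_1},\]
where $\Delta^{(p-1)}$ is the divided difference of order $p-1$.
\end{prop}

\begin{prop}\label{prop:H}$($See \cite[Chapter 2]{Shima}.$)$
Suppose that a Riemannian metric is the Hessian of a function $\Psi$ in linear coordinates, and let $T$ be the third derivative of $\Psi$. Then the scalar curvature is $\frac14(|T|^2-|\tr T|^2)$, where the norms and the contraction $\tr T$ are taken in this metric.
\end{prop}

\begin{prop}\label{prop:D}$($See \cite[Corollary 1]{Dittmann}.$)$
For a monotone metric that equals $\tr(\rho^{-1}X^2)$ on vectors commuting with $\rho$, the scalar curvature of $\Dn$ at $\rho$ exceeds that of the cone of all positive definite matrices by $\frac14(n^2-1)(n^2-2)$.
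\end{prop}

\begin{thm}\label{thm:formula}
Assume Hypothesis \ref{hyp}. If $\rho\in\Dn$ has eigenvalues $\la_1,\dots,\la_n$, then
\begin{equation}\label{f:scal}
\Scal_\al(\rho)=\frac{(n^2-1)(n^2-2)}4-\frac13\,{\sum_{i,j,k}}'\,G(\la_i,\la_j,\la_k),
\end{equation}
where the prime indicates that the terms with $i=j=k$ are omitted.
\end{thm}

\begin{proof}
By unitary invariance, we may take $\rho$ diagonal. On the cone we use the coordinate $\Theta=\theta(\rho)$, as in the dual geometry of \cite{Hasegawa}. In this coordinate, \eqref{f:metric} is the form $\sum m_{ij}|X_{ij}|^2$. By Proposition \ref{prop:S} with $p=2$, it is the Hessian of $\tr\Phi(\Theta)$, where $\Phi'=\eta\circ\theta^{-1}$. Polarizing the case $p=3$ gives
\[T(X,Y,Z)=\sum_{i,j,k}A_{ijk}\,(X_{ij}Y_{jk}Z_{ki}+X_{ij}Z_{jk}Y_{ki}),\qquad A_{ijk}=A(\la_i,\la_j,\la_k).\]
We extend $T$ to complex matrices and compute in the orthonormal basis $m_{ij}^{-1/2}e_{ij}$. The two summands of $T$ are simultaneously nonzero on basis vectors only if all indices coincide. Also, $(\tr T)(Z)=2\sum_{i,j}A_{iij}m_{ij}^{-1}Z_{ii}$. Since $A_{iij}/m_{ij}=\la_i^{-\al}u_{ij}$ and $m_{ii}=\la_i^\ga$, we obtain
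\[|T|^2=2\sum_{i,j,k}\frac{A_{ijk}^2}{m_{ij}m_{jk}m_{ki}}+\sum_i\frac{\ga^2}{2\la_i},\qquad
|\tr T|^2=4\sum_{i,j,k}\frac{u_{ij}u_{ik}}{\la_i}.\]
By Proposition \ref{prop:H} and \eqref{f:cyc}, the scalar curvature of the cone is
\[\sum_{i,j,k}\Big(\tfrac12(AB)(\la_i,\la_j,\la_k)-\frac{u_{ij}u_{ik}}{\la_i}\Big)+\sum_i\frac{\ga^2}{8\la_i}.\]
The terms with $i=j=k$ cancel the last sum. The cyclic average of each remaining term is $-\frac13G$, by \eqref{f:cyc}. Proposition \ref{prop:D} completes the proof.
\end{proof}

\subsection{Separate convexity}

\begin{thm}\label{thm:convex}
Assume Hypothesis \ref{hyp}. Then $\partial_x^2G(x,y,z)>0$ for all $x,y,z>0$.
\end{thm}

By homogeneity it suffices to prove $\Lx G>0$ at $x=1$, and we always set $x=1$ after differentiating. We write $v=x^\be/(x^\be+\tau)$. The two signs of $\al$ are treated separately. For $\al>0$ the terms $P$ and $Q$ nearly cancel when $\al$ is close to $\frac12$; for $\al<0$ the means $M_\be$ are no longer concave.

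\begin{proof}[Proof of Theorem \ref{thm:convex} for $0<\al<\frac12$]
\emph{Step 1: reduction to $y=z$.} Put
\[J_r(y)=\int_0^1(1-t)\,w_r\big(1-r+(1+r)w_r\big)\frac{dt}{M_r},\qquad K=\ga(\be J_\al-\al J_\be).\]
By \eqref{f:PQ} and \eqref{f:LM}, $K(y)$ is the value of $\Lx(P+Q)$ at $(1,y,y)$. The function $J_\be$ is decreasing, so \eqref{f:av} and Lemma \ref{lem:cheb} give
\begin{equation}\label{f:low}
\Lx(P+Q)=\ga\be\av{J_\al}{\al}-\ga\al\av{J_\be}{\be}\geq\av{K}{\al}.
\end{equation}

By \eqref{f:av}, \eqref{f:A} and \eqref{f:BQ}, $AB$ is an integral of $M_\al^\ka/(x^\be+\tau)$ against a positive measure independent of $x$. The operator $\Lx$ multiplies this integrand by
\[\varphi=-h(w)-2\ka\be wv+2\be^2v^2+\al\be v,\qquad h(w)=\ka w\big(\be-(\ka-\al)w\big),\]
where $w=w_\al$. If $\ka<0$, all coefficients of the polynomial $\varphi$ are nonnegative, and we put $\varphi^+=\varphi$. If $\ka\geq0$, then $h\geq0$, and we put
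\[\varphi^+=\varphi+h(w)(1-v^2)+2\ka\be wv(1-v)=\al\be v+v^2k(w),\]
where
\[k(w)=2\be^2-2\ka\be w-h(w)=(1+5\al)\big(\al+\ka(1-w)\big)+\ka(1-4\al)(1-w)^2.\]
Note that $0<k\leq2\be^2$. In both cases $\varphi\leq\varphi^+=\sum_jp_j(w)q_j(v)$ with $p_j,q_j\geq0$. Up to a constant, each $p_j$ is $1$, $w$ or $w^2$ if $\ka<0$, and $1$ or $k$ if $\ka\geq0$.

We claim that $y^{-\ga}M_\al^\ka\,p_j(w)$ is nonincreasing in $y$. For $\ka<0$ this is clear. For $\ka\geq0$, by \eqref{f:dy}, it amounts to
\[-\al w(1-w)p_j'(w)\leq(\al+\ka w)\,p_j(w),\]
which is trivial for $p_j=1$. If $\al\geq\frac14$, then $-(1-w)k'\leq k$. If $\al\leq\frac14$, then $-(1-w)k'\leq2k$ and $2\al w\leq\al+\ka w$. The claim follows.

Let $A_j(y)$ and $B_j(y)$ be the integrals \eqref{f:A} and \eqref{f:BQ} for $A(1,y,y)$ and $B(1,y,y)$, with the factors $p_j(w)$ and $q_j(v)$ inserted. Then $y^{-\ga}A_j$ and $B_j$ are nonincreasing, and Lemma \ref{lem:cheb} yields
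\begin{equation}\label{f:up}
\Lx(AB)\leq\sum_j\av{A_j}{\al}\av{B_j}{\be}\leq\Big\langle\sum_jA_jB_j\Big\rangle_\al.
\end{equation}
Let $\E$ denote the mean with respect to the probability measure in $(t,\tau)$ proportional to the integrand of $(AB)(1,y,y)$. By \eqref{f:diag}, $\sum_jA_jB_j=\ga^2f^2y^{-1}\E\varphi^+$, where $f=f(s)$ and $y=e^s$. In view of \eqref{f:low} and \eqref{f:up}, it is enough to prove that for all $y>0$
\begin{equation}\label{f:goal}
\ga^{-2}yK(y)>\tfrac12f^2\,\E\varphi^+.
\end{equation}
Applying $\Lx$ to \eqref{f:diag}, we find
\begin{gather}
\label{f:Ephi}\tfrac12f^2\,\E\varphi=f'^2+f(f'+f''),\\
\label{f:K}\ga^{-2}yK=e^sN+(1-2f)(f'+f'')-2f'^2,
\end{gather}
where $N=2\bar f^2-6\bar ff'+2f'^2-2\bar ff''$.

\emph{Step 2: the case $y\geq1$.} Here $w_r$ and $1/M_r$ are nonincreasing in $r$, and so is $1+w_r-r(1-w_r)$. Hence $J_\be\leq J_\al$ and $K\geq\ga^2J_\al$. By \eqref{f:sub},
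\[yJ_\al=y^\al\int_0^1w(1-w)\big(\be+(1+\al)w\big)V^\ka\,dw.\]
The polynomial weight in this integral has mass $(2+\be)/12$ and barycenter at least $\frac12$.

If $\ka<0$, then $y^\al V^\ka\geq y^\ga\geq1$, so the left side of \eqref{f:goal} is at least $\frac5{24}$. By \eqref{f:Ephi} and Lemma \ref{lem:f}, the right side is at most $\frac1{144}+\frac1{12}<\frac5{24}$.

If $\ka\geq0$, then $V\geq y^w$ and $\al+\ka/2=\be/2\geq\frac13$. By Jensen's inequality, the left side of \eqref{f:goal} is at least $y^{1/3}(2+\be)/12$. Since $\varphi^+\leq\be(1+\be)$ and $f\leq\frac12+\frac s{12}\leq\frac12y^{1/6}$, the right side is at most $y^{1/3}\be(1+\be)/8$. This is smaller because $\be<1$.

\emph{Step 3: the case $y\leq1$.} Suppose first that $\ka\geq0$. The function $w(2\be-(1-4\al)w)$ increases on $[0,1]$, so
\[\varphi^+-\varphi\leq2(1-v)\big(h(w)+\ka\be w\big)\leq2(1-v)\ka(1+2\al)\leq2\be(1-v).\]
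By \eqref{f:BQ} and \eqref{f:diag}, $\be\,\E v=-x\partial_x\log B(x,y,y)=f'/f+\ga\bar f$. Lemma \ref{lem:f}(3) then gives $\be\,\E(1-v)\leq\frac23f$. Consequently, for either sign of $\ka$,
\[\tfrac12f^2\,\E\varphi^+\leq f'^2+f(f'+f'')+\tfrac23f^3.\]
By \eqref{f:K}, it remains to show that
\begin{equation}\label{f:R}
R:=e^sN+(1-3f)(f'+f'')-3f'^2-\tfrac23f^3>0\qquad(s\leq0).
\end{equation}
By Lemma \ref{lem:f}, we have $f\leq\frac12$, $\frac13f^2\leq f'\leq\frac1{12}$, $0\leq f''\leq\frac1{40}$ and $N\geq\bar f(1.45-2f)>0$.

Let $f\leq\frac15$. The expression $(1-3f)f'-3f'^2-\frac23f^3$ is concave in $f'$. It is positive at $f'=\frac1{12}$, and equals $\frac13f^2(1-5f-f^2)$ at $f'=\frac13f^2$. This proves \eqref{f:R} for $f\leq\frac16$. For $\frac16<f\leq\frac15$ the last quantity is at least $-\frac1{1875}$, while $|s|<6$ and $e^sN>0.84e^{-6}>0.002$. So \eqref{f:R} holds again.

Let $f>\frac15$. Then $|s|<5$ and $e^s\geq24f^5$, whence
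\[R\geq24f^5\Big(2\bar f^2-6\bar ff'+2f'^2-\frac{\bar f}{20}\Big)+(1-3f)f'-3f'^2-\frac23f^3-\frac{(3f-1)_+}{40}.\]
The right side is concave in $f'$. At $f'=0$ and at $f'=\frac1{12}$ it is at least $f^3(R_1-R_2)$, where
\[R_1=24f^2\Big(\bar f(1.45-2f)+\frac1{72}\Big),\qquad R_2=\frac23+\frac{(4f-1)_+}{16f^3}+\frac{(3f-1)_+}{40f^3}.\]
The polynomial $R_1$ has only real zeros and none in $(0,\frac12]$. It is therefore log-concave there, and its minimum on an interval is attained at an endpoint. The two fractions in $R_2$ increase up to $f=\frac38$ and $f=\frac12$, respectively, where they attain their maxima. This gives
\[\begin{array}{c|cccc}
f&[0.2,\,0.25]&[0.25,\,0.29]&[0.29,\,1/3]&[1/3,\,1/2]\\\hline
R_1>&0.81&1.089&1.27&1.42\\
R_2<&0.67&1.077&1.23&1.36
\end{array}\]
and \eqref{f:R} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:convex} for $-1\leq\al<0$]
Put $a=-\al\in(0,1]$, so that $\be=1+a$ and $\ga=1+2a$. Let
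\[Y=\big(t(y/x)^a+1-t\big)^{1/a},\qquad\tilde A=x^{-\be}A,\qquad\tilde B=x^\be B.\]
Proposition \ref{prop:int}, the substitution \eqref{f:sub} with $1-w$ renamed $t$, and homogeneity give
\begin{equation}\label{f:Y}
P(x,y,y)=\frac{\ga\be}y\int_0^1(1-t)Y\,dt,\qquad\tilde A(x,y,y)=\ga y^{2a}\int_0^1tY\,dt,
\end{equation}
and $m(1,y)=y^a\int_0^1Y\,dt$. Thus $\partial_x\tilde A<0$, while $\partial_x\tilde B>0$ by \eqref{f:BQ}. Since $AB=\tilde A\tilde B$,
\begin{equation}\label{f:split}
\Lx G>\big(\Lx Q-\tfrac12\tilde A\,\Lx\tilde B\big)+\big(\Lx P-\tfrac12\tilde B\,\Lx\tilde A\big).
\end{equation}
We show that both brackets are nonnegative.

\emph{Step 1: the first bracket.} Let $p=y^\be$ and $q=z^\be$. By \eqref{f:BQ} and $\tau/(x^\be+\tau)=1-v$, this bracket equals
\begin{equation}\label{f:Om}
c\int_0^\infty\tau^{-a/\be}(-\Lx v)\,\Omega(\tau)\,d\tau,\qquad
\Omega(\tau)=\frac{a\tau^{2a/\be}+\frac12\tilde A}{(p+\tau)(q+\tau)}.
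\end{equation}
The function $-\Lx v=\be v(1-v)(2\be v-a)$ is positive for $\tau<\tau_0:=(2+a)/a$ and negative for $\tau>\tau_0$. The integral $\int_0^\infty\tau^{-a/\be}v\,d\tau$ is a constant multiple of $x$, so $\int_0^\infty\tau^{-a/\be}\Lx v\,d\tau=0$. Hence $\Omega$ may be replaced by $\Omega-\Omega(\tau_0)$ in \eqref{f:Om}.

Since $2a/\be\leq1$, the function $(p+\tau)(q+\tau)\big(\Omega(\tau)-\Omega(\tau_0)\big)$ is concave. If it is nonnegative at $0$, then it is nonnegative on $[0,\tau_0]$ and nonpositive beyond, and \eqref{f:Om} is nonnegative. As $\tau_0^{2a/\be}\leq\tau_0$, the inequality $\Omega(0)\geq\Omega(\tau_0)$ follows from
\begin{equation}\label{f:need}
(\tau_0+p+q)\,\tilde A\geq2a\,pq.
\end{equation}
Using $Y\geq t^{1/a}y$ in \eqref{f:Y}, we get $\tilde A(1,y,y)\geq ay^\ga$. Therefore
\[\tilde A(1,y,z)\geq a\av{\zeta^\ga}{\al}=a\,m(y,z)\geq a(yz)^{\ga/2},\]
where the last inequality holds because $f$ increases and $f(0)=\frac12$. So \eqref{f:need} follows from $\tau_0+y^\be+z^\be\geq2\sqrt{yz}$. This is true because $\tau_0>2$ and $\be>1$.

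\emph{Step 2: reduction of the second bracket to $y=z$.} With $\xi=Y^a$ and $\omega=ty^a/\xi$, we have
\[\Lx Y=\omega\big(1+a+(1-a)\omega\big)Y=y^a\,tH,\qquad H:=Y^{1-a}\big(1+a+(1-a)\omega\big).\]
Since $y\partial_yY=\omega Y$ and $y\partial_y\omega=a\omega(1-\omega)$,
\[y\partial_y\log(y^{-1}\Lx Y)\leq(1-\omega)\big(-1+a+\tfrac12a(1-a)\big)\leq0.\]
Thus $y^{-\ga}\Lx\tilde A(1,y,y)$ is nonincreasing, and so is $B(1,y,y)$. By \eqref{f:av} and Lemma \ref{lem:cheb}, the second bracket in \eqref{f:split} is at least the mean $\av{\cdot}{\al}$ of its values at the points $(1,\zeta,\zeta)$. By \eqref{f:Y}, it is enough to prove that for all $y>0$
\begin{equation}\label{f:goal2}
\vartheta\,\Gamma\leq2,\qquad\text{where }\ \vartheta=\frac{y^\ga B(1,y,y)}\be,\quad
\Gamma=\frac{\int_0^1t^2H\,dt}{\int_0^1t(1-t)H\,dt}.
\end{equation}
By \eqref{f:diag}, and by \eqref{f:BQ} with $\tau=y^\be r$,
\begin{equation}\label{f:vt}
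\vartheta=\frac{\ga f}{\be\int_0^1Y\,dt}=\int_0^\infty\frac{d\mu(r)}{1+y^\be r},\qquad
d\mu=\frac c\be\,\frac{r^{-a/\be}\,dr}{(1+r)^2}.
\end{equation}
The measure $\mu$ has mass one, so $\vartheta\leq1$. At $y=1$ we have $H=H_1:=1+a+(1-a)t$ and $\Gamma=\Gamma_1:=(7+a)/(3+a)$.

\emph{Step 3: the case $y\leq1$.} Here $y^a\leq\xi\leq1$, so $\xi\big(1+a+(1-a)\omega\big)\geq y^aH_1$. As $\partial_t\omega=y^a/\xi^2$, it follows that
\begin{equation}\label{f:dH}
\partial_t\log H\leq\frac{1-a}\xi\Big(\frac1{H_1}-\frac{1-y^a}a\Big).
\end{equation}
If $y^a\leq1/\be$, then $H$ is nonincreasing in $t$. Since $\int_0^1t(2-3t)\,dt=0$, we get $\Gamma\leq2$, and \eqref{f:goal2} holds.

Let $1/\be\leq y^a\leq1$. By \eqref{f:dH} and $1-\xi\leq1-y^a$, the ratio $H/H_1$ is nonincreasing in $t$, so $\Gamma\leq\Gamma_1$. The integrand in \eqref{f:vt} is a concave function of $1/(1+r)$, whose mean is $\vartheta|_{y=1}=\ga/(2\be)$. Jensen's inequality gives $\vartheta\leq\ga/(\ga+y^\be)$. Since $y^\be\geq\be^{-\be/a}\geq\frac14$,
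\[\vartheta\,\Gamma\leq\frac{4\ga}{4\ga+1}\cdot\frac{7+a}{3+a}\leq2,\]
the last inequality being equivalent to $4a^2-a+1\geq0$.

\emph{Step 4: the case $y\geq1$.} Here $Y\geq y^t$ and $\omega\geq t$, so $H\geq y^{(1-a)t}H_1$. The weight $t(1-t)H_1$ has barycenter at least $\frac12$, and Jensen's inequality gives
\[\int_0^1t(1-t)H\,dt\geq y^{(1-a)/2}\int_0^1t(1-t)H_1\,dt.\]
With $b=\omega/t=y^a/\xi\geq1$ we have $\omega-t\leq\log b$, whence
\[H\leq y^{1-a}\,b^{-(1-a)/a}\big(1+(1-a)\log b\big)H_1\leq y^{1-a}H_1.\]
Therefore $\Gamma\leq y^{1/2}\,\Gamma_1$. On the other hand, with $y=e^s$,
\[\int_0^1Y\,dt\geq\int_0^1y^t\,dt\geq y^{1/2}\Big(1+\frac{s^2}{24}\Big),\qquad
f\leq\frac12\Big(1+\frac s6\Big)\leq\frac7{12}\Big(1+\frac{s^2}{24}\Big).\]
By \eqref{f:vt},
\[\vartheta\,\Gamma\leq\frac{7\ga}{12\be}\cdot\frac{7+a}{3+a}\leq2,\]
the last inequality being equivalent to $10a^2-9a+23\geq0$. This proves \eqref{f:goal2}.
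\end{proof}

\section{Monotonicity of the scalar curvature}\label{sec:main}

We now combine the results of Section \ref{sec:kernel} with a direct computation for two eigenvalues.

\begin{thm}\label{thm:main}
Let $n\geq2$ and $\al\in[-1,2]\setminus\{0,1\}$. If $\rho,\sigma\in\Dn$ and $\rho\prec\sigma$, then
\[\Scal_\al(\rho)\geq\Scal_\al(\sigma).\]
For $\al\neq\frac12$, equality holds only if $\rho$ and $\sigma$ are unitarily equivalent.
\end{thm}

\begin{proof}
For $\al=\frac12$ the curvature is constant \cite{GI03}, so we may assume Hypothesis \ref{hyp}. Let $S_n(\la_1,\dots,\la_n)=\frac13\sum'G(\la_i,\la_j,\la_k)$ on $(0,\infty)^n$. We claim that
\begin{equation}\label{f:schur}
(\partial_2-\partial_1)S_n>0\qquad\text{whenever }\la_2>\la_1.
\end{equation}
If $\rho\prec\sigma$, the eigenvalues of $\rho$ are obtained from those of $\sigma$, up to a permutation, by finitely many steps, each moving two entries toward each other while keeping their sum fixed \cite[Chapter 2]{MO}. So \eqref{f:schur} and \eqref{f:scal} imply the theorem.

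Let $n=2$, $\la_1=x$, $\la_2=y$ and $s=\log(y/x)>0$. Then $\ell=\ell(s)=y/(x+y)$, and \eqref{f:diag} gives
\begin{equation}\label{f:S2}
S_2=G(x,x,y)+G(x,y,y)=\frac{\ga^2}{2(x+y)}\,(U+W+UW),
\end{equation}
where $U=\bar f/(1-\ell)$ and $W=f/\ell$. By Lemma \ref{lem:f}(1), the ratio $b=f'/(f\bar f)$ lies in $(0,1)$. Integrating $(\log(f/\bar f))'=b$ from $0$, we get $\frac12<f<\ell$, and so $U>1>W$. Consequently,
\begin{align*}
(U+W+UW)'&=U(1+W)(\ell-bf)+W(1+U)(b\bar f-1+\ell)\\
&\geq W(1+U)\big(2\ell-1-b(2f-1)\big)>0.
\end{align*}
This proves \eqref{f:schur} for $n=2$.

For general $n$, the symmetry of $G$ yields
\[(\partial_2-\partial_1)S_n=(\partial_2-\partial_1)S_2(\la_1,\la_2)
+\sum_{\max(j,k)\geq3}\ \int_{\la_1}^{\la_2}\partial_x^2G(x,\la_j,\la_k)\,dx.\]
Every integral is positive by Theorem \ref{thm:convex}, and \eqref{f:schur} follows.
\end{proof}

\begin{cor}\label{cor:max}
Let $\al\in[-1,2]\setminus\{0,1\}$. No positive, unital, trace preserving linear map of the $n\times n$ matrices decreases $\Scal_\al$. Moreover,
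\begin{equation}\label{f:max}
\Scal_\al(\rho)\leq\frac{n^2-1}8\,\big(2n^2-4-(1-2\al)^2n^2\big),
\end{equation}
and for $\al\neq\frac12$ equality holds exactly at $\rho=I/n$.
\end{cor}

\begin{proof}
Such a map sends every state to a more mixed one \cite[Section 2]{GI}, and $I/n\prec\rho$ for all $\rho$. The value at $I/n$ follows from \eqref{f:scal}, since $G(x,x,x)=3\ga^2/(8x)$ by \eqref{f:diag}.
\end{proof}

\begin{remark}\label{rem:limit}
The coefficients of $g^\al$ are smooth in $(\al,\rho)$, also across $\al=0$ and $\al=1$. As observed in \cite[Section 8]{GI}, the inequality \eqref{f:mono} therefore passes to the limit, that is, to the Kubo--Mori metric considered by Petz. Thus \eqref{f:mono} holds on the entire range $-1\leq\al\leq2$. For $\al=0$ and $\al=-1$, the right side of \eqref{f:max} agrees with the values found in \cite[Corollary 3]{Dittmann}.
\end{remark}

We close with the endpoint of the family, where all quantities are rational.

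\medskip

{\bf Example.} Let $\al=-1$, so that $g^\al_\rho(X,X)=\tr(\rho^{-1}X^2)$ is the largest monotone metric. Then
\[G(x,y,z)=\frac1x+\frac1y+\frac1z+\frac{4(xy+yz+zx)-(x+y+z)^2}{(x+y)(y+z)(z+x)}.\]
The last fraction is not convex in $x$: its second derivative at $(1,1,1)$ equals $-\frac3{16}$. By Theorem \ref{thm:convex}, the term $1/x$ always compensates for this. Here $f=(1+\ell)/3$, and \eqref{f:scal} and \eqref{f:S2} give, for $n=2$,
\[\Scal_{-1}(\rho)=-2-\frac5{2\det\rho}.\]
This increases from $-\infty$ near the pure states to $-12$ at $\rho=I/2$, in agreement with \eqref{f:max}.

\end{document}
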